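\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Plim}{\mathcal{P}_{\mathrm{lim}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Invariant differential pairings at excluded weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The invariant multilinear differential pairings between irreducible homogeneous bundles on complex projective space are classified, in every order and with no weight excluded. Their number differs from its generic value only if all the bundles lie in BGG sequences, and the difference is then a binomial coefficient times a Littlewood--Richardson multiplicity. Every pairing is a sum of a limit of generic pairings and of cup products of BGG operators, and it has an analogue on all manifolds with a projective structure. The same method determines the number of bilinear pairings between arbitrary irreducible bundles on odd dimensional conformal spheres.
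\end{abstract}

\section{Introduction}

Let $f$ and $g$ be densities of weights $k$ and $l$ on a manifold with a projective structure. A change of connection within the projective class replaces $\nabla_af$ by $\nabla_af+k\Upsilon_af$, so
$$kf\nabla_ag-lg\nabla_af$$
is an {\bf invariant bilinear differential pairing}. Up to scale it is the only first order pairing of $f$ and $g$ into weighted one-forms, unless $k=l=0$. At these weights two things happen. The formula vanishes and is replaced by the two pairings $f\nabla_ag$ and $g\nabla_af$. Moreover, in dimension at least two, there is a second order pairing
$$\nabla_{[a}f\,\nabla_{b]}g,$$
which has no counterpart at other weights. We will see that on $\CP_n$ these two phenomena, suitably generalized, are the only ones.

Kroeske (\cite{k}, Main Result 2) showed that on $\CP_n$ the invariant pairings $V\times W\to E$ of order $d$ between irreducible bundles form a space of dimension
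$$r=[\odot^d\g_1\otimes\bV\otimes\bW:\bE]$$
under two hypotheses. The order $d$ has to be at least as large as every number over an uncrossed node of $V$ and $W$, and neither bundle may have an {\bf excluded weight}, i.e.\ carry an invariant linear operator of order at most $d$. His thesis \cite{k2} treats curved parabolic geometries, again with weights excluded.

At excluded weights, the classifications known to us concern line bundles. Kobayashi and Pevzner \cite{kp} settled the bilinear case on $\CP_1$ (see also \cite{mu}), and on $\CP_n$ the pairings of two line bundles into symmetric tensors. Mtaouaa \cite{mt} recently counted the multilinear pairings on $\CP_1$ at all weights. On the conformal sphere, bilinear pairings of densities into densities were classified by Ovsienko and Redou \cite{or} for generic weights and by Clerc \cite{cl} in general; see \cite{cly} for curved versions.

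The question is what happens for arbitrary bundles when nothing is excluded. This paper has three parts.

In the first part (Sections 3 and 4) we work on any homogeneous space with an AHS structure. The generic pairings are written down as rational functions of the weight. If their poles are simple, the pairings that are not limits of generic ones are measured by a Lie algebra cohomology group.

In the second part (Sections 5 and 6) we compute this group on $\CP_n$, for any number of arguments. In the bilinear case the answer is as follows. \emph{The dimension is $r$, unless $V,W,E$ stand in positions $i,j,p$ of the BGG sequences of representations $\bU_1,\bU_2,\bU$ of $\mathrm{SL}_{n+1}\C$ and $p\in\{i+j+1,\,i+j+2\}$. In that case it is}
$$r+[\bU_1\otimes\bU_2:\bU].$$
The additional pairings are $Df\sqcup g$ and $Df\sqcup Dg$ respectively, where $D$ is the BGG operator and $\sqcup$ is the cup product of Calderbank and Diemer \cite{cd}. We also show that every pairing extends to curved projective manifolds.

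In the third part (Section 7) we count all bilinear pairings on odd dimensional conformal spheres. For the remaining AHS structures we do not settle the pairings of order greater than one in which all weights are excluded.

\section{Conventions}

\subsection{Bundles and pairings}
Let $G$ be a simply connected complex simple Lie group with a $|1|$-graded Lie algebra $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Put $\p=\g_0\oplus\g_1$ and $n=\dim G/P$. The letters $V,W,E$ denote irreducible homogeneous bundles with fibres $\bV,\bW,\bE$. As in \cite{k}, $V$ is labelled by the highest weight $\lambda$ of $\bV^*$. The coefficient in $\lambda$ of the fundamental weight $\omega_0$ of the crossed node may be any complex number. If it is not an integer, $V$ exists only locally and invariance refers to $\g$.

We write $[\mathbb{A}:\mathbb{B}]$ for the multiplicity of an irreducible module $\mathbb{B}$ in $\mathbb{A}$. For a $\p$-module $X$ we put
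$$H^q(X)=H^q(\g_1,X),\qquad H^q_E(X)=\Hom_{\g_0}(\bE^*,H^q(X)).$$

Fix bases $x_a$ of $\g_{-1}$ and $Z_a$ of $\g_1$ that are dual for an invariant form. The {\bf generalized Verma module}
$$M(V)=\mathfrak{U}(\g)\otimes_{\mathfrak{U}(\p)}\bV^*=\C[x]\otimes\bV^*$$
is the space of linear functionals on jets of $V$ at the origin, with $x_a$ standing for a partial derivative in the standard affine chart. Hence (see \cite{k2}, \cite{kp}) the space of invariant $m$-linear differential pairings $V_1\times\dots\times V_m\to E$ is
$$\cP=\Hom_\g\big(M(E),M(V_1)\otimes Y\big)=H^0_E(M(V_1)\otimes Y),$$
where throughout
$$Y=M(V_2)\otimes\dots\otimes M(V_m).$$
Each element of $\cP$ is homogeneous of total {\bf order} $d$, the geometric weight of $\bE$ minus the sum of those of the $\bV_s$. The {\bf generic number} of pairings is
$$r=[\bV_1^*\otimes Y:\bE^*]=[\odot^d(\g_1^{\oplus(m-1)})\otimes\bV_1\otimes\dots\otimes\bV_m:\bE].$$
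It is symmetric in the $V_s$, and it is zero unless $d$ is a non-negative integer.

\subsection{The Shapovalov map}
Let $N(V)$ be the contragredient dual of $M(V)$. As a $\g_0$-module it is again $\C[x]\otimes\bV^*$, but $Z_a$ acts on it as $\partial_a=\partial/\partial x_a$. The {\bf Shapovalov map} is the $\g$-homomorphism
$$S:M(V)\to N(V)$$
that is the identity in degree zero. It is determined by this property and by $\partial_aS=SZ_a$. Its image $L(V)$ is irreducible, and we denote its kernel by $K(V)$.

Replacing $\lambda$ by $\lambda+t\omega_0$ gives actions of $\g$ and a map $S_t$ on the same space $\C[x]\otimes\bV^*$. In each degree these are polynomial in $t$, and $S_t$ is invertible for generic $t$ (see \cite{j}). A prime denotes the derivative at $t=0$.

\subsection{BGG sequences}
If $G/P$ is $\CP_n$ or an odd dimensional quadric, every finite dimensional irreducible $\g$-module $\bU$ has a {\bf BGG resolution} \cite{l}
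$$0\to\bU\to U^0\stackrel{D}{\to}U^1\stackrel{D}{\to}\dots\stackrel{D}{\to}U^n\to0$$
by irreducible bundles. We call these {\bf BGG bundles}. The bundle $U^j$ determines both $\bU$ and $j$. If $\bU^j$ is its fibre, Kostant's theorem \cite{ko} states that
\begin{equation}\label{kostant}
H^j(\bU^*)\cong(\bU^j)^*\quad\text{for }0\le j\le n.
\end{equation}

For each $\phi\in\Hom_\g(\bU_1\otimes\dots\otimes\bU_m,\bU)$ there are invariant pairings
$$\sqcup_\phi:U_1^{j_1}\times\dots\times U_m^{j_m}\to U^{j_1+\dots+j_m},$$
the {\bf cup products}. They are linear in $\phi$, satisfy the graded Leibniz rule with respect to $D$, and restrict to $\phi$ on the kernels of the first operators. This is \cite{cd}, Theorem 3.6, in the flat case, iterated if $m>2$.

We write $M_j,N_j,L_j$ for $M(U^j),N(U^j),L(U^j)$, with an upper index $s$ if $\bU$ is replaced by $\bU_s$. Thus $L_0=\bU^*$, and we put $L_{n+1}=0$. Dually, $\sqcup_\phi$ is a chain map
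$$\Delta_\phi:M_\bullet\to M^1_\bullet\otimes\dots\otimes M^m_\bullet$$
that lifts $\phi^*:L_0\to L_0^1\otimes\dots\otimes L_0^m$.

\section{The non-degenerate case}

\begin{lemma}\label{acyclic}
Let $X$ be a $\p$-module on which $\g_1$ acts locally nilpotently, and let $T=\exp(-\sum_ax_a\otimes Z_a)$ act on $N(V)\otimes X$. Then
$$H^0(N(V)\otimes X)=T(\bV^*\otimes X),\qquad H^q(N(V)\otimes X)=0\quad\text{for }q>0.$$
\end{lemma}
\begin{proof}
The operator $T$ is a $\g_0$-automorphism with
$$(\partial_a\otimes1+1\otimes Z_a)T=T(\partial_a\otimes1).$$
It therefore identifies the cochain complex with the polynomial de Rham complex with coefficients in $\bV^*\otimes X$.
\end{proof}

Let $S_t$ be the Shapovalov map of $V_1$. For $\sigma$ in the $r$ dimensional space $\Hom_{\g_0}(\bE^*,\bV_1^*\otimes Y)$ we define
\begin{equation}\label{generic}
B_\sigma(t)=(S_t^{-1}\otimes1)\,T\sigma.
\end{equation}
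This is a rational function of $t$, and $\sigma$ is the part of it in which the first argument is not differentiated. Constructing intertwining operators by inverting the Shapovalov map is a familiar device, see \cite{ev}. Here it gives the following.

\begin{theorem}\label{nondeg}
Suppose that no non-zero invariant linear operator of order $1,\dots,d$ maps $V_1$ to an irreducible bundle. Then $\sigma\mapsto B_\sigma(0)$ is an isomorphism onto $\cP$, so $\dim\cP=r$.
\end{theorem}
\begin{proof}
If $K(V_1)\ne0$, its part of lowest degree is annihilated by $\g_1$ and defines an invariant linear operator of that order. So $S$ is bijective in degrees at most $d$. Then the $\p$-homomorphism $S\otimes1$ is bijective in total degree at most $d$ and identifies $\cP$ with $H^0_E(N(V_1)\otimes Y)$. Now apply Lemma~\ref{acyclic}.
\end{proof}

No condition is imposed on the other arguments or on the size of $d$.

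\subsection*{Remark}
For $m=2$ and $d=1$ one can also treat the totally degenerate case of \cite{k}, Main Result 1. Let $\bV'\subset\g_1\otimes\bV$ be the sum of the targets of first order invariant operators on $V$. It is the annihilator of the image of $S_V$ in degree one. Define $\bW'$ likewise. A pairing is a pair of $\g_0$-maps $u,v:\bE^*\to\g_{-1}\otimes\bV^*\otimes\bW^*$ with $S_Vu+S_Wv=0$. Hence
$$\dim\cP=r+[(\bV'\otimes\bW)\cap(\bV\otimes\bW'):\bE].$$

\section{The problem with excluded weights}

At an excluded weight the family \eqref{generic} may have a pole. We show that a simple pole can be handled completely.

\begin{definition}
A bundle $V$ is {\bf tame} if in every degree $S_t^{-1}$ has at most a simple pole at $t=0$.
\end{definition}

\begin{lemma}\label{split}
Let $V$ be tame, and write $M,N,L,K$ for its modules. Then
$$\Theta:M\to L\oplus N/L,\qquad u\mapsto(Su,\,S'u+L),$$
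is an isomorphism of $\p$-modules. It restricts to an isomorphism of $\g$-modules $K\to N/L$.
\end{lemma}
\begin{proof}
For $A\in\g$ let $A^M$ and $A^N$ be its actions on $M$ and $N$. Differentiating $S_tA^M_t=A^N_tS_t$ gives
$$S'A^M-A^NS'=(A^N)'S-S(A^M)'.$$
The right hand side maps $K$ into $L$ for every $A$. If $A\in\p$, then $(A^N)'$ is a scalar, so the right hand side maps all of $M$ into $L$. This proves both equivariance statements.

In each degree the Smith normal form of $S_t$ over $\C[[t]]$ has only the entries $1$ and $t$. Hence $S'$ induces a bijection $K\to N/L$, and $\Theta$ is bijective.
\end{proof}

The statement about $K$ is the standard description of a step in the Jantzen filtration \cite{j}. What we need in addition is the splitting over $\p$.

\begin{definition}
Let $V_1$ be tame. The space $\Plim$ of {\bf limit pairings} is spanned by the residues of the $B_\sigma(t)$ at $t=0$, together with the values $B_\sigma(0)$ for those $\sigma$ whose residue is zero.
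\end{definition}

\begin{proposition}\label{limit}
Let $V_1$ be tame, with modules $N$ and $L$. Then $\dim\Plim=r$, and there is an exact sequence
$$0\to\Plim\to\cP\stackrel{\delta}{\to}H^1_E(L\otimes Y)\to0.$$
Here $\delta$ is the second component of $\Theta\otimes1$, followed by the connecting homomorphism of $0\to L\otimes Y\to N\otimes Y\to(N/L)\otimes Y\to0$.
\end{proposition}
\begin{proof}
Lemma~\ref{split} identifies $\cP$ with $H^0_E(L\otimes Y)\oplus H^0_E((N/L)\otimes Y)$. Lemma~\ref{acyclic} gives an exact sequence
$$0\to H^0_E(L\otimes Y)\to H^0_E(N\otimes Y)\stackrel{\pi}{\to}H^0_E((N/L)\otimes Y)\to H^1_E(L\otimes Y)\to0,$$
whose second term is the $r$ dimensional space of all $T\sigma$. So $\delta$ is onto, and its kernel $\ker\pi\oplus\operatorname{im}\pi$ has dimension $r$.

Write $B_\sigma(t)=t^{-1}R+B_0+tB_1+\dots$ and compare coefficients in $S_tB_\sigma(t)=T\sigma$. We find $SR=0$ and $SB_0+S'R=T\sigma$, so
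$$\Theta R=(0,\pi T\sigma).$$
Thus $R=0$ exactly if $T\sigma\in\ker\pi$. In that case also $SB_1+S'B_0=0$, so $\Theta B_0=(T\sigma,0)$. Hence $\Theta$ maps $\Plim$ onto $\ker\pi\oplus\operatorname{im}\pi$.
\end{proof}

\section{Pairings for $\CP_n$}

Let $\g=\mathfrak{sl}_{n+1}\C$ with $n\ge1$. We use matrix units $E_{ab}$ for $0\le a,b\le n$, and put $x_a=E_{a0}$ and $Z_a=E_{0a}$. Weights are written as
$$\lambda=(\lambda_0|\lambda_1,\dots,\lambda_n)\quad\text{modulo }(1|1,\dots,1),$$
with integers $\lambda_1\ge\dots\ge\lambda_n$ and $\lambda_0\in\C$. The numbers over the nodes of the Dynkin diagram are the successive differences. If $\bU^*$ has highest weight $(\alpha_0\ge\dots\ge\alpha_n)$, then $U^j$ has the label
$$\alpha^{(j)}=(\alpha_j-j\,|\,\alpha_0+1,\dots,\alpha_{j-1}+1,\alpha_{j+1},\dots,\alpha_n).$$
By Pieri's formula, $\C[x]\otimes\bV^*$ is the multiplicity free sum of the $\mathfrak{gl}_n$-modules $F_\kappa$ whose highest weights {\bf interlace} $\lambda$, i.e.
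$$\kappa_1\ge\lambda_1\ge\kappa_2\ge\dots\ge\kappa_n\ge\lambda_n.$$

\begin{proposition}\label{structure}
The map $S_t$ acts on $F_\kappa$ as the scalar
\begin{equation}\label{eigen}
\prod_{b=1}^n\ \prod_{z=\lambda_b}^{\kappa_b-1}(\lambda_0+t-z+b-1).
\end{equation}
Every $V$ is tame. If $V$ is not a BGG bundle, then $K(V)=0$. Finally, $K(U^j)\cong L_{j+1}$ for $0\le j\le n$.
\end{proposition}
\begin{proof}
It suffices to prove \eqref{eigen} for $t=0$. Commuting $Z_a$ through a monomial by means of $[Z_a,x_b]=\delta_{ab}E_{00}-E_{ba}$ gives
$$Z_a=\lambda_0\partial_a-\sum_{b=1}^nE_{ba}\partial_b,$$
where $E_{ba}$ acts on the whole of $M(V)$. With $\Omega=\sum_{a,b\ge1}E_{ab}\otimes E_{ba}$ acting on $\g_{-1}\otimes M(V)$, this reads
$$\sum_ax_a\otimes Z_au=(\lambda_0-\Omega)\sum_ax_a\otimes\partial_au.$$
Comparing Casimir eigenvalues shows that $\Omega$ acts on $F_\kappa\subset\g_{-1}\otimes F_{\kappa-e_b}$ as $\kappa_b-b$. So for $u\in F_\kappa$ the component of $Z_au$ in $F_{\kappa-e_b}$ is $\lambda_0-\kappa_b+b$ times that of $\partial_au$. The operator with eigenvalues \eqref{eigen} therefore satisfies $\partial_aS=SZ_a$. It is the identity in degree zero, so it is $S$.

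By interlacing, the integers $z-b+1$ in \eqref{eigen} are pairwise distinct. So at most one factor vanishes at $t=0$, and $V$ is tame.

A factor vanishes for some $\kappa$ exactly if $\lambda_0=z-j$, where $0\le j<n$ and $z$ is an integer with $\lambda_{j+1}\le z<\lambda_j$ (there is no upper bound if $j=0$). This says that $\lambda=\alpha^{(j)}$ for the dominant weight
$$\alpha=(\lambda_1-1,\dots,\lambda_j-1,z,\lambda_{j+1},\dots,\lambda_n).$$
In particular $K(U^n)=0$.

For $j<n$, the module $K(U^j)$ consists of the $F_\kappa$ with $\kappa$ interlacing $\alpha^{(j)}$ and $\kappa_{j+1}>\alpha_j$. The module $L_{j+1}$ consists of those with $\kappa$ interlacing $\alpha^{(j+1)}$ and, if $j+1<n$, with $\kappa_{j+2}\le\alpha_{j+1}$. These are the same conditions, and $E_{00}$ acts on $F_\kappa$ as $\sum\alpha_b-\sum\kappa_b$ in both cases. So $K(U^j)$ has the character of the irreducible module $L_{j+1}$ and is isomorphic to it.
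\end{proof}

With \eqref{eigen}, formula \eqref{generic} is explicit, and so are the limit pairings. Together with Lemma~\ref{split}, the proposition gives exact sequences of $\g$-modules
\begin{gather}
0\to L_{j+1}\to M_j\to L_j\to0,\label{first}\\
0\to L_j\to N_j\to L_{j+1}\to0.\label{second}
\end{gather}
The dual of $D$ is a non-zero map $M_{j+1}\to M_j$ with image in $K(U^j)$. We scale the inclusion in \eqref{first} so that this map is $M_{j+1}\to L_{j+1}\to M_j$, and in \eqref{second} we identify $N_j/L_j$ with $L_{j+1}$ by $\Theta$. Then $\Theta$ is a $\p$-isomorphism
\begin{equation}\label{sum}
M_j\cong L_j\oplus L_{j+1}
\end{equation}
that splits \eqref{first}. By Lemma~\ref{acyclic}, the connecting homomorphisms of \eqref{second} give
\begin{equation}\label{shift}
H^q(L_j\otimes X)\cong H^{q+j}(L_0\otimes X)\qquad(q\ge1,\ 0\le j\le n+1)
\end{equation}
for every $X$ as in that lemma.

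These two formulae suffice to count the pairings. To identify them we need the following.

\begin{lemma}\label{cup}
Let $j_1+\dots+j_m=p\le n$ and $0\ne\phi\in\Hom_\g(\bigotimes_s\bU_s,\bU)$. Let
$$\psi:M_p\to\textstyle\bigotimes_sM^s_{j_s}\to\bigotimes_sL^s_{j_s}$$
be a component of $\Delta_\phi$ followed by the projections. Then the $p$ connecting homomorphisms of \eqref{second} take $\psi\in H^0_{U^p}(\bigotimes_sL^s_{j_s})$ to a non-zero class in $H^p_{U^p}(\bigotimes_sL^s_0)$.
\end{lemma}
\begin{proof}
We take $\Ext$ in the category of $(\g,\g_0)$-modules and use two standard facts (see \cite{bw}, Chapters I--III). The first is Shapiro's lemma, $\Ext^q(M(E),X)=H^q_E(X)$. By \eqref{kostant} it implies
\begin{equation}\label{vanish}
\Ext^q(M_k,\mathbb{A})=0\quad\text{if }q\ne k\text{ and }\dim\mathbb{A}<\infty.
\end{equation}
The second is that for finite dimensional $\g$-modules
$$\Ext^\bullet(\mathbb{A},\mathbb{B})=H^\bullet(G/P,\C)\otimes\Hom_\g(\mathbb{A},\mathbb{B}),$$
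compatibly with composition and tensor products. Here $H^\bullet(G/P,\C)=\C[h]/(h^{n+1})$ with $h$ of degree two.

For $0\le j\le n$ let $\xi_j\in\Ext^j(L_0,L_j)$ and $\zeta_j\in\Ext^j(L_j,L_0)$ be the Yoneda products of the sequences \eqref{first} and \eqref{second} respectively. We claim that
\begin{equation}\label{hj}
\zeta_j\xi_j\text{ is a non-zero multiple of }h^j\otimes\mathrm{id}.
\end{equation}
This is clear for $j=0$, so let $j\ge1$. The pull-back of $\zeta_j$ to $M_j$ is the image of the projection $M_j\to L_j$ under
$$H^0_{U^j}(L_j)\to H^1_{U^j}(L_{j-1})\cong H^j_{U^j}(L_0).$$
The first map is injective because $H^0_{U^j}(N_{j-1})=0$. So $\zeta_j\ne0$. By \eqref{vanish}, the connecting map
$$\Ext^q(L_{k+1},L_0)\to\Ext^{q+1}(L_k,L_0)$$
of \eqref{first} is injective for $q\ne k$. Applying this for $(q,k)=(j,j-1),\dots,(2j-1,0)$ gives $\zeta_j\xi_j\ne0$, which proves \eqref{hj}.

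On the resolution $M_\bullet\to L_0$, the class $\xi_j$ is represented up to sign by the cocycle $M_j\to L_j$. Since $\Delta_\phi$ is a chain map lifting $\phi^*$, the map $\psi$ factors through some $\bar\psi:L_p\to\bigotimes_sL^s_{j_s}$, and
$$\bar\psi\,\xi_p=\pm\big(\textstyle\bigotimes_s\xi^s_{j_s}\big)\phi^*.$$
Put $\zeta=\bigotimes_s\zeta^s_{j_s}$. By \eqref{hj}, $\zeta\bar\psi\xi_p$ is a non-zero multiple of $h^p\otimes\phi^*$, which is non-zero since $p\le n$. Hence $\zeta\bar\psi\ne0$ in $\Ext^p(L_p,\bigotimes_sL_0^s)$.

Up to sign, the class in the lemma is the pull-back of $\zeta\bar\psi$ to $M_p$. The kernel of this pull-back is a quotient of $\Ext^{p-1}(L_{p+1},\bigotimes_sL_0^s)$. That group vanishes by \eqref{vanish}, because $L_{p+1}$ is resolved by $M_{p+1},\dots,M_n$.
\end{proof}

\begin{theorem}[Main Result]\label{main}
Let $V_1,\dots,V_m,E$ be arbitrary irreducible homogeneous bundles on $\CP_n$, and let $\cP$ be the space of invariant $m$-linear differential pairings $V_1\times\dots\times V_m\to E$.
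\begin{enumerate}
\item If at least one of these $m+1$ bundles is not a BGG bundle, then $\cP=\Plim$ and $\dim\cP=r$.
\item If $V_s=U_s^{i_s}$ for all $s$ and $E=U^p$, put $i=i_1+\dots+i_m$. Then
$$\dim\cP=r+\binom{m-1}{p-i-1}\,[\bU_1\otimes\dots\otimes\bU_m:\bU],$$
where the binomial coefficient is zero unless $i<p\le i+m$. A basis of a complement to $\Plim$ in $\cP$ is formed by the pairings
$$C_{\epsilon,\phi}(f_1,\dots,f_m)=\sqcup_\phi(Df_1,D^{\epsilon_2}f_2,\dots,D^{\epsilon_m}f_m).$$
Here $\epsilon\in\{0,1\}^{m-1}$ has sum $|\epsilon|=p-i-1$, and $\phi$ runs through a basis of $\Hom_\g(\bigotimes_s\bU_s,\bU)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{limit} and~\ref{structure}, $\Plim$ is always an $r$ dimensional subspace of $\cP$. If some $V_s$ is not a BGG bundle, then $K(V_s)=0$. Theorem~\ref{nondeg}, with this argument placed first, gives $\dim\cP=r$.

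Now let $V_s=U_s^{i_s}$ for all $s$. We apply \eqref{sum} to each factor of $Y$, and then \eqref{shift} to each of the $m$ factors in turn:
\begin{align*}
\cP/\Plim\cong H^1_E(L^1_{i_1}\otimes Y)
&\cong\bigoplus_{\epsilon\in\{0,1\}^{m-1}}H^1_E\Big(L^1_{i_1}\otimes\bigotimes_{s\ge2}L^s_{i_s+\epsilon_s}\Big)\\
&\cong\bigoplus_{\epsilon\in\{0,1\}^{m-1}}H_E^{\,i+1+|\epsilon|}(\bU_1^*\otimes\dots\otimes\bU_m^*).
\end{align*}
The last tensor product is a sum of finite dimensional irreducible $\g$-modules. By \eqref{kostant}, the summand indexed by $\epsilon$ vanishes unless $E=U^p$ with $p=i+1+|\epsilon|$, and then it has dimension $[\bigotimes_s\bU_s:\bU]$. This proves (1) and the dimension formula.

Fix $\epsilon$ with $|\epsilon|=p-i-1$, and put $j_1=i_1+1$ and $j_s=i_s+\epsilon_s$ for $s\ge2$. Dually, $C_{\epsilon,\phi}$ is the component $M_p\to\bigotimes_sM^s_{j_s}$ of $\Delta_\phi$, followed by $M^s_{j_s}\to L^s_{j_s}\subset M^s_{i_s}$ in every factor with $j_s=i_s+1$. So its component in the summand indexed by $\epsilon'$ is zero unless $\epsilon'_s\ge\epsilon_s$ for all $s$. Only summands with $|\epsilon'|=|\epsilon|$ are non-zero, so $\delta C_{\epsilon,\phi}$ lies in the summand indexed by $\epsilon$.

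Up to sign, $\delta C_{\epsilon,\phi}$ is the class of Lemma~\ref{cup}, so it is non-zero for every $\phi\ne0$. The listed pairings are therefore linearly independent modulo $\Plim$, and their number is $\dim\cP/\Plim$.
\end{proof}

\subsection*{Examples}
Let $n\ge2$.
\begin{enumerate}
\item Take $\cO(k)\times\cO(l)$ with integers $k,l\ge0$. The possible $\bU$ have $\alpha=(k+l-s,s,0,\dots,0)$ with $0\le s\le\min(k,l)$, each with multiplicity one.

For $p=1$ we find that the pairings into $\odot^d\Omega^1(k+l)$ form a space of dimension two if $\max(k,l)<d\le k+l+1$, and of dimension one otherwise. This recovers \cite{kp}, Part II, Theorem 8.1.

For $p=2$ the target has the label $(-2|k+l-s+1,s+1,0,\dots,0)$. Here $r=0$, but there is one pairing, a projection of $\nabla^{k+1}f\otimes\nabla^{l+1}g$.

\item Section 5 of \cite{k} considers second order pairings $T(v)\times\cO(w)\to\Omega^1(v+w)$, for which $r=1$. By Theorem~\ref{main} the dimension is one for all weights except $(v,w)=(-1,1)$ and $(-n-1,1)$, where it is two. In flat coordinates, one pairing is $X^b\nabla_a\nabla_bf$ in both cases. The other is
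$$\nabla_bf\,\big(\nabla_aX^b-\tfrac1n\delta_a{}^b\nabla_cX^c\big)-\tfrac1nf\nabla_a\nabla_bX^b$$
in the first case, and $(n+1)\nabla_af\,\nabla_bX^b+f\nabla_a\nabla_bX^b$ in the second.
\end{enumerate}

\section{Curved projective structures}

Let $(\mathcal{G},\eta)$ be a Cartan geometry modelled on $\CP_n=G/P$, for instance the normal Cartan geometry of a projective structure. Assume that $\bV_1,\dots,\bV_m,\bE$ are representations of $P$. Sections of the associated bundles are $P$-equivariant functions on $\mathcal{G}$, and the {\bf invariant differential} is $\nabla^\eta_Xf=\eta^{-1}(X)f$ for $X\in\g_{-1}$.

\begin{theorem}\label{curved}
Write $B\in\cP$ as a constant coefficient operator in the chart $X\mapsto\exp(X)P$. Let $\tilde B$ be obtained by replacing each $k$-th derivative with the symmetrized $k$-th iterate of $\nabla^\eta$. Then $\tilde B$ takes $P$-equivariant functions to $P$-equivariant functions. So every pairing in Theorem~\ref{main} extends to an invariant pairing on all such geometries, equal to $B$ on the flat model.
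\end{theorem}
\begin{proof}
We use projective normal coordinates, which go back to Veblen and Thomas \cite{vt}. Let $\mathrm{Fl}^X$ be the flow of $\eta^{-1}(X)$. For $u\in\mathcal{G}$ define a $P$-equivariant map from a neighbourhood of $P$ in $G$ to $\mathcal{G}$ by
$$\Psi_u(\exp(X)g)=\mathrm{Fl}^X_1(u)\,g\qquad(X\in\g_{-1}\text{ small},\ g\in P).$$
The Taylor coefficients of $X\mapsto f(\mathrm{Fl}^X_1(u))$ are given by the symmetrized iterates of $\nabla^\eta$. Hence
$$\tilde B(f_1,\dots,f_m)(u)=B(f_1\circ\Psi_u,\dots,f_m\circ\Psi_u)(e).$$

We claim that $\Psi_{uq}(g)=\Psi_u(qg)$ for $q\in P$ and $g$ near $P$. Write $q=\left(\begin{smallmatrix}a&w\\0&A\end{smallmatrix}\right)$ and let $X$ be small. The first column of $q\exp(tX)$ is $(a+twX,\,tAX)$. So for $0\le t\le1$,
$$q\exp(tX)=\exp(\tau(t)AX)\,g(t),\qquad\tau(t)=\frac{t}{a+twX},\quad g(t)\in P.$$
The curve $\gamma(t)=\Psi_u(q\exp(tX))=\mathrm{Fl}^{AX}_{\tau(t)}(u)\,g(t)$ starts at $uq$. By the axioms for a Cartan connection,
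$$\eta(\dot\gamma)=\dot\tau\,\mathrm{Ad}(g^{-1})(AX)+g^{-1}\dot g.$$
The right hand side is also the value of the Maurer--Cartan form on the velocity of $q\exp(tX)$, so it equals $X$. Therefore $\gamma(t)=\mathrm{Fl}^X_t(uq)$, which proves the claim.

By the claim and the invariance of $B$,
$$\tilde B(f_1,\dots,f_m)(uq)=B(f_1\circ\Psi_u,\dots,f_m\circ\Psi_u)(q)=q^{-1}\tilde B(f_1,\dots,f_m)(u).$$
On the flat model $\Psi_u(g)=ug$, so $\tilde B=B$.
\end{proof}

\subsection*{Remark}
There are also curved pairings that vanish on the flat model, and we do not classify those. The proof uses that $P$ preserves the family of lines through the origin, so it does not apply to conformal structures.

\section{Pairings for odd dimensional conformal spheres}

Let $\g=\mathfrak{so}_{n+2}\C$ with $n=2l+1\ge3$, so that $G/P$ is the quadric that complexifies the conformal $n$-sphere. The roots of $\g_1$ are $e_0$ and $e_0\pm e_a$ for $1\le a\le l$. With $\rho$ half the sum of the positive roots, we write
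$$\lambda+\rho=(y_0|y_1,\dots,y_l),\qquad y_1>\dots>y_l>0.$$
The numbers $y_1,\dots,y_l$ are all in $\Z$ or all in $\frac12+\Z$. The bundle $V^\dagger=V^*\otimes\Omega^n$ is obtained by changing the sign of $y_0$.

The BGG bundles are those for which $|y_0|,y_1,\dots,y_l$ are positive, distinct and congruent modulo $\Z$. If $b_0>\dots>b_l$ are these numbers in order, then $U^j$ has $y_0=b_j$ and $U^{n-j}$ has $y_0=-b_j$, for $0\le j\le l$.

We call $V$ {\bf non-standard} if $y_0>0$ and $y_0-y_1\in\frac12+\Z$. Examples are the sources of the invariant powers of the Laplace and Dirac operators.

\begin{proposition}\label{quadric}
Every $V$ is tame, and $K(U^j)\cong L_{j+1}$. If $V$ is non-standard, then $K(V)\cong M(V^\dagger)\cong N(V^\dagger)$, and this module is irreducible. For all other bundles $K(V)=0$.
\end{proposition}
\begin{proof}
The Jantzen filtration $K(V)=M^{(1)}\supset M^{(2)}\supset\dots$ consists of the submodules on which $S_t$ can be made to vanish to order $1,2,\dots$. The bundle $V$ is tame exactly if $M^{(2)}=0$. Jantzen's determinant formula (\cite{j}, Satz 2; see also \cite{oy}, Theorem 1) gives
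$$J(V):=\sum_{k\ge1}\ch M^{(k)}=\sum_\beta\chi(s_\beta(\lambda+\rho)).$$
Here $\beta$ runs over the roots of $\g_1$ for which $\langle\lambda+\rho,\beta^\vee\rangle$ is a positive integer. The function $\chi$ is defined by $\chi(\lambda+\rho)=\ch M(V)$, extended so as to be alternating under signed permutations of $y_1,\dots,y_l$. If $J(V)$ is zero or the character of an irreducible module, then $V$ is tame and $\ch K(V)=J(V)$.

Suppose that $y_0-y_1\notin\Z$. Only $\beta=e_0$ can contribute, and it does so exactly if $V$ is non-standard. In that case $J(V)=\ch M(V^\dagger)$ and $J(V^\dagger)=0$.

Suppose that $y_0-y_1\in\Z$ but $V$ is not a BGG bundle, so $y_0=0$ or $|y_0|=y_a$ for some $a\ge1$. Terms with a zero entry, or with two entries of equal absolute value, after the bar vanish. The only other terms come from $e_0$ and $e_0+e_a$ when $y_0=y_a$, and these two cancel. So $J(V)=0$.

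For $U^j$ with $j\le l$ the contributions are as follows:
\begin{itemize}
\item the root $e_0-e_a$ with $y_a=b_k$ and $k>j$ gives $(-1)^{k-j-1}\ch M_k$;
\item the root $e_0$ gives $\ch M_{n-j}$;
\item the root $e_0+e_a$ with $y_a=b_k$ and $k\ne j$ gives $(-1)^{k-j}\ch M_{n-k}$.
\end{itemize}
For $U^{n-j}$ only the roots $e_0+e_a$ with $y_a=b_k$ and $k<j$ contribute, each giving $(-1)^{j-k-1}\ch M_{n-k}$. Since $n$ is odd, we obtain for all $0\le j\le n$
$$J(U^j)=\sum_{k>j}(-1)^{k-j-1}\ch M_k.$$
Thus $J(U^n)=0$, and by descending induction
$$J(U^j)=\ch M_{j+1}-\ch K(U^{j+1})=\ch L_{j+1}.\qedhere$$
\end{proof}

For fixed $f$, the formal adjoint of $g\mapsto B(f,g)$ turns a pairing $V\times W\to E$ into a pairing $V\times E^\dagger\to W^\dagger$ of the same order. This is the dualization used in \cite{g}. So $\dim\cP$ is symmetric in the triple $(V,W,E^\dagger)$, and so is $r=\dim(\odot^d\g_1\otimes\bV\otimes\bW\otimes\bE^*)^{\g_0}$.

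\begin{theorem}\label{conformal}
Let $V,W,E$ be arbitrary irreducible homogeneous bundles on an odd dimensional quadric. The space $\cP$ of invariant pairings $V\times W\to E$ has dimension $r$, with the following exceptions.
\begin{enumerate}
\item If $V,W,E$ are BGG bundles, then Theorem~\ref{main}(2) holds as stated.
\item If, after a permutation of $(V,W,E^\dagger)$, we have $V=U^0$ while $W$ and $E^\dagger$ are non-standard, then
$$\dim\cP=r+[\bU\otimes\bW^\dagger:\bE]-[\bU\otimes\bW:\bE],$$
where the multiplicities are those of $\g_0$-modules.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{quadric} and Lemma~\ref{split} give \eqref{first}--\eqref{shift}. The cohomology ring of the quadric with complex coefficients is again $\C[h]/(h^{n+1})$. These facts and \eqref{kostant} are all that the proofs of Lemma~\ref{cup} and Theorem~\ref{main}(2) use, so (1) follows.

If one of $V,W,E^\dagger$ is neither BGG nor non-standard, then $\dim\cP=r$ by Proposition~\ref{quadric}, Theorem~\ref{nondeg} and symmetry. Assume from now on that each is of one of these two types.

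The class $\lambda_0-\lambda_1\equiv y_0-y_1$ modulo $\Z$ is additive in $\lambda$ and vanishes on roots. It is $0$ for BGG bundles and $\frac12$ for non-standard ones, and for both it is unchanged by $\dagger$. So if an odd number of the three are non-standard, $\bE^*$ does not occur in $M(V)\otimes M(W)$, and $\dim\cP=0=r$.

It remains to consider $V=U^j$ with $W$ and $E^\dagger$ non-standard. Put $X=\bU^*\otimes L(W)$. By Lemma~\ref{split} we have $M(W)\cong L(W)\oplus N(W^\dagger)$ over $\p$. So Proposition~\ref{limit}, \eqref{shift} and Lemma~\ref{acyclic} give
$$\dim\cP-r=\dim H^{j+1}_E(X).$$
Now tensor $0\to L(W)\to N(W)\to N(W^\dagger)\to0$ with $\bU^*$ and use Lemma~\ref{acyclic}. We find that $H^q(X)=0$ for $q\ge2$, which settles $j\ge1$. We also obtain an exact sequence
$$0\to H^0(X)\to(\bU\otimes\bW)^*\to(\bU\otimes\bW^\dagger)^*\to H^1(X)\to0.$$

It remains to show that $H^0_E(X)=\Hom_\g(M(E),X)$ is zero. The module $M(E)$ is irreducible, and its part of degree $k$ has dimension of order $k^{n-1}$. The graded pieces of $X$ have dimension $O(k^{n-2})$, because $\dim\bW=\dim\bW^\dagger$. So $M(E)$ does not embed in $X$, and (2) follows.
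\end{proof}

\subsection*{Example}
Let $\bU$ be trivial, $W$ non-standard and $E=W^\dagger$, and let $Q:W\to W^\dagger$ be the invariant operator. Then (2) gives $\dim\cP=r+1$. If $Q$ is the Laplacian, then $r=1$, and the two pairings are $fQg$ and $Q(fg)$.

\end{document}
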